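# A short proof of the limit theorem for the range of tree-indexed random walk in low dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_n$ be the number of sites of $\mathbb Z^d$, $d\le 3$, visited by a random walk indexed by a critical Galton–Watson tree with $n$ vertices. Le Gall and Lin proved that $n^{-d/4}R_n$ converges in law to a multiple of the volume of the support of ISE. We give a short proof under the same assumptions. It uses neither local times nor second moment estimates. A maximum principle and an explicit supermartingale show that few vertices lie near an unvisited site, and the theorem follows from Markov's inequality. The only property of the limiting snake that we need is its Hölder continuity.

## 1. Introduction

Take a finite plane tree and attach to its edges independent jumps with a common law $\theta$ on $\mathbb Z^d$. Place the root at the origin, and place every other vertex at the sum of the jumps along its ancestral line. This is the random walk indexed by the tree. Le Gall and Lin studied the number $R_n$ of sites it occupies when the tree is random with $n$ vertices. Under suitable assumptions, $R_n$ has order $n$ if $d\ge5$ and $n/\log n$ if $d=4$ [10], and order $n^{d/4}$ if $d\le3$ [9]. This note concerns the last case.

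We keep the hypotheses of [9]. Thus $d\le 3$, and:

- The offspring distribution $\mu$ has mean $1$, variance $\rho^2>0$ and a finite exponential moment.
- The jump distribution $\theta$ is centered, its support generates the group $\mathbb Z^d$, and $\theta(\{x:|x|>r\})=o(r^{-4})$ as $r\to\infty$. Its covariance matrix is $M_\theta$, and $\sigma=(\det M_\theta)^{1/2d}$.

The tree is a $\mu$-Galton–Watson tree conditioned on having $n$ vertices, and $n$ always ranges over the integers for which this event has positive probability. The main theorem of [9] (Theorem 5 there, Theorem 6 below) is the convergence

$$
n^{-d/4}R_n\ \xrightarrow[n\to\infty]{(\mathrm d)}\ (2/\rho)^{d/2}\sigma^d\,\lambda_d(\mathcal S). \tag{1}
$$

Here $\lambda_d$ is Lebesgue measure and $\mathcal S$ is the support of the integrated super-Brownian excursion (ISE).

By a theorem of Janson and Marckert [5], the rescaled set of visited sites converges in the Hausdorff sense to a linear image of $\mathcal S$. This holds in every dimension and gives only the upper bound in (1). The difficulty is to show that the walk does not miss a positive proportion of the sites inside its limiting shape.

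Le Gall and Lin do this by proving that the discrete local times converge to the density of ISE, and that this density is almost surely positive at a given point when that point belongs to $\mathcal S$. The first step requires exact second moment asymptotics, based on local limit theorems in $\mathbb Z^d$ and on an estimate for distances in conditioned trees. The second requires the continuity of super-Brownian local times, the special Markov property and the equation $\Delta u=4u^2$. We know of no other earlier proof of (1). The recent work of Chen and Lin [3] also relies on this approach in low dimensions.

Our proof replaces both steps by a comparison of two exponents. Count the pairs formed by an unvisited site and a vertex within distance $\varepsilon n^{1/4}$ of it. After a truncation near the root, the expected number of pairs is $O(\varepsilon^{9/2}n^{1+d/4})$. By Hölder continuity, every unvisited site inside the limiting shape belongs to at least $\varepsilon^{17/4}n$ pairs. So there are only $O(\varepsilon^{1/4}n^{d/4})$ such sites. Apart from [5], the argument uses only textbook results.

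Several ingredients have antecedents. The closest is the work of Abraham and Werner [1] on the probability that a Brownian snake avoids a point near its starting position. Our Proposition 5 is a discrete upper bound of this kind, with a nonoptimal exponent. The same exponents govern the boundary of super-Brownian motion, studied by Mytnik and Perkins [12]. Nonlinear difference equations for hitting probabilities appear in Lalley and Shao [6], and Zhu [14, Section 10] treats one by a comparison principle. Viewing an ancestral line as a random walk killed by its side branches is a basic tool of [14]. Looking at the tree from a typical vertex goes back to Aldous [2] and is central in [10], and the formula behind Lemma 1 is in Janson [4]. Avoidance of a point by branching random walk is also the subject of a recent preprint of Le Gall [8]. We do not use that work and have not been able to compare it in detail with our estimates.

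Section 2 fixes notation and states the results we quote. Section 3 contains two estimates for the unconditioned walk. Section 4 transfers them to conditioned trees and proves (1). Section 5 gives some complements.

## 2. Preliminaries on trees and snakes

### 2.1. Galton–Watson trees

Let $\Pi_\mu$ be the law of the Galton–Watson tree, and let $\mathcal T_n$ have law $\Pi_\mu(\cdot\mid\#\mathcal T=n)$. For a vertex $w$ of a tree $\mathcal T$, let $[\mathcal T]_w$ be the tree formed by $w$ and its descendants. Constants may depend on $d,\mu,\theta$ and may change from line to line. Any further dependence is shown by a subscript.

**Lemma 1.** *For every $\eta\in(0,1)$, every $n$ and every nonnegative function $f$ on finite plane trees,*

$$
E\Big[\sum_{w\in\mathcal T_n}f([\mathcal T_n]_w)\,\mathbf 1_{\{\#[\mathcal T_n]_w\le(1-\eta)n\}}\Big]\le C_\eta\, n\,\Pi_\mu(f).
$$

*Proof.* Let $S_k=K_1+\dots+K_k$, where the $K_i$ are independent with law $\mu$. By the cycle lemma [13, Section 6.1], a nonnegative symmetric function $\phi$ of the $k$ offspring numbers satisfies

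$$
\Pi_\mu(\phi\,;\#\mathcal T=k)=k^{-1}E[\phi(K_1,\dots,K_k)\,;S_k=k-1].
$$

In particular,

$$
\Pi_\mu(\#\mathcal T=n)=n^{-1}P(S_n=n-1),\qquad
\Pi_\mu(\#\text{leaves}\,;\#\mathcal T=k)=\mu(0)P(S_{k-1}=k-1).
$$

Fix a tree $\mathbf t$ with $m\le(1-\eta)n$ vertices. A pair $(\mathcal T,w)$ with $\#\mathcal T=n$ and $[\mathcal T]_w=\mathbf t$ arises in exactly one way by grafting $\mathbf t$ on a leaf $w$ of a tree $\mathcal T'$ with $n-m+1$ vertices. Moreover $\Pi_\mu(\mathcal T)=\Pi_\mu(\mathcal T')\Pi_\mu(\mathbf t)/\mu(0)$. Hence

$$
E\big[\#\{w:[\mathcal T_n]_w=\mathbf t\}\big]=n\,\Pi_\mu(\mathbf t)\,\frac{P(S_{n-m}=n-m)}{P(S_n=n-1)}.
$$

By the local limit theorem on $\mathbb Z$, the numerator is at most $C(\eta n)^{-1/2}$. The denominator is at least $C^{-1}n^{-1/2}$, since it is positive and the span of $\mu$ divides $n-1$. Multiply by $f(\mathbf t)$ and sum over $\mathbf t$. ∎

### 2.2. The jump distribution

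Let $Y$ have law $\theta$. It has finite moments of every order less than $4$. We write

$$
\|x\|=|M_\theta^{-1/2}x|,\qquad Qf(x)=E[f(x+Y)],
$$

and measure all distances with $\|\cdot\|$.

The random walk with steps $Y$ is irreducible. Indeed, $\theta$ is centered and not carried by a hyperplane, so the convex cone spanned by its support is $\mathbb R^d$. For $z$ in the support, $-z$ is therefore a nonnegative combination of linearly independent points of the support, and the coefficients are necessarily rational. Thus $-mz$ is a sum of steps for some integer $m\ge1$, and so is $-z=-mz+(m-1)z$.

We need one expansion. Put $V=\|x+Y\|/\|x\|$ and $b(s)=s(s+d-2)/2$. For each fixed real $s$, as $\|x\|\to\infty$,

$$
E\big[V^s\,;\|Y\|\le\|x\|/2\big]=1+b(s)\|x\|^{-2}+O(\|x\|^{-3}). \tag{2}
$$

To see this, change coordinates so that $M_\theta$ is the identity, and expand $z\mapsto|z|^s$ to second order at the point $x/|x|$, where its Laplacian equals $2b(s)$. The Taylor remainder contributes $O(E\|Y\|^3/\|x\|^3)$, and so does the removal of the truncation from the terms of order $0$, $1$ and $2$.

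If $0\le s\le7/2$, then (2) also holds without the truncation, because $V^s\le(3\|Y\|/\|x\|)^{7/2}$ when $\|Y\|>\|x\|/2$. Both versions apply equally to $-Y$.

### 2.3. The Brownian snake

Let $\mathbf e$ be a normalized Brownian excursion. Given $\mathbf e$, let $(\widehat W_t)_{0\le t\le1}$ be the centered Gaussian process in $\mathbb R^d$ whose coordinates are independent, each with covariance $\min_{[s,t]}\mathbf e$ for $s\le t$. This is the tip of the Brownian snake driven by $\mathbf e$; see [7]. Since $\mathbf e$ is Hölder continuous of every order less than $1/2$, Kolmogorov's criterion gives a version of $\widehat W$ that is Hölder continuous of every order less than $1/4$. In the normalization of [9], ISE is the occupation measure of $\widehat W$, so that $\mathcal S=\widehat W([0,1])$.

Let $Z^n(v)$, $v\in\mathcal T_n$, be the walk indexed by $\mathcal T_n$. Write $\mathcal R_n$ for the set of its values, so that $R_n=\#\mathcal R_n$. Let $Z^n_0,\dots,Z^n_{n-1}$ be the locations of the vertices in lexicographical order, and put $Z^n_n=0$. Define

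$$
\xi_n(t)=n^{-1/4}Z^n_{\lfloor nt\rfloor},\qquad \xi(t)=\sqrt{2/\rho}\;M_\theta^{1/2}\widehat W_t,\qquad 0\le t\le1 .
$$

**Theorem 2** (Janson and Marckert [5, Theorem 2]). *The processes $\xi_n$ converge in distribution to $\xi$ in the Skorokhod space $\mathbb D([0,1],\mathbb R^d)$.*

In [5] the jumps are real and the vertices are read in contour order. The convergence there holds jointly with that of the generations, multiplied by $\rho/(2\sqrt n)$, to $\mathbf e$. The passage to the form above is routine, and is also made in [9]. The contour first meets the $i$th vertex at time $2i$ minus its generation, so the two orders give the same limit. Tightness is checked coordinate by coordinate. Given the tree, the displacements along the branches of the subtree spanned by finitely many vertices are independent sums of jumps, so the central limit theorem in $\mathbb R^d$ identifies the finite-dimensional limits.

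## 3. Hitting and avoiding a point

Let $u(x)$ be the probability that the walk indexed by an unconditioned Galton–Watson tree, with its root placed at $x\in\mathbb Z^d$, visits $0$. The tree reaches any given generation with positive probability, so irreducibility gives $u>0$ everywhere.

Let $g$ be the generating function of $\mu$, and set $F(s)=1-g(1-s)$ for $s\in[0,1]$. Conditioning on the first generation gives

$$
u(x)=F(Qu(x)),\qquad x\ne0. \tag{3}
$$

Since $g$ is strictly convex with $g'(1)=1$ and $g''\le g''(1)=\rho^2$, we have

$$
0\le F'<1\ \text{ on }(0,1],\qquad s-\tfrac12\rho^2s^2\le F(s)\le s. \tag{4}
$$

**Proposition 3.** *We have*

$$
\liminf_{\|x\|\to\infty}\|x\|^2u(x)\ge\frac{2(4-d)}{\rho^2}.
$$

*Proof.* Fix $A>0$ and $\kappa$ with $\rho^2A/2<\kappa<4-d$. As $b(-2)=4-d$, we can choose $\gamma\in(0,1)$ such that

$$
b(-2)-|b(-2-\gamma)-b(-2)|>\kappa .
$$

For a parameter $L>0$, define

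$$
h(x)=\frac{A}{\|x\|^2\,(1+L\|x\|^{-\gamma})}\quad(x\ne0),\qquad h(0)=0 .
$$

It suffices to show that $h\le u$ for some $L$.

Let $x\neq0$ and $p=L/(L+\|x\|^\gamma)\in(0,1)$. Recall that $1/(1+t)\ge1-t$ for $t>-1$. On the event $\|Y\|\le\|x\|/2$, this gives

$$
\frac{h(x+Y)}{h(x)}=\frac{V^{-2}}{1+p(V^{-\gamma}-1)}\ge V^{-2}-p\,(V^{-2-\gamma}-V^{-2}).
$$

Take expectations on this event, and use (2) and $h\ge0$. Since $0<p<1$, we obtain a radius $r_0$, *not depending on $L$*, such that

$$
Qh(x)\ge(1+\kappa\|x\|^{-2})\,h(x)\qquad\text{for }\|x\|\ge r_0. \tag{5}
$$

Enlarge $r_0$ so that $r_0^2\ge A$ and $\frac12\rho^2A(1+\kappa r_0^{-2})^2\le\kappa$. Then choose $L$ so large that $h\le u$ at the finitely many sites with $\|x\|<r_0$. In particular $h\le1$ everywhere. For $\|x\|\ge r_0$, the bounds (4), (5) and $h(x)\le A\|x\|^{-2}$ give

$$
F(Qh(x))\ge h(x)+\frac{h(x)}{\|x\|^2}\Big(\kappa-\tfrac12\rho^2A(1+\kappa r_0^{-2})^2\Big)\ge h(x).
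$$

Suppose that $m=\sup(h-u)$ is positive. As $h$ vanishes at infinity, the supremum is attained at some site $x$, and necessarily $\|x\|\ge r_0$. By (3),

$$
0<m=h(x)-u(x)\le F(Qh(x))-F(Qu(x)).
$$

Hence $Qh(x)>Qu(x)$. By (4), the right-hand side is then strictly less than $Qh(x)-Qu(x)\le m$, a contradiction. ∎

Now set

$$
q(x)=g'(1-Qu(x))=\sum_{l\ge1}l\mu(l)\,(1-Qu(x))^{l-1}. \tag{6}
$$

This is the probability that the side branches issued from a vertex located at $x$ on a distinguished ancestral line all avoid $0$. For the rest of the proof we fix

$$
\alpha=\tfrac92-d .
$$

**Lemma 4.** *Let $(X_j)_{j\ge0}$ be a random walk started at $y\in\mathbb Z^d$, with steps distributed as $-Y$. For $r>0$, let $\tau=\min\{j\ge1:\|X_j\|\ge r\}$. Then*

$$
E\Big[\prod_{j=1}^{\tau-1}q(X_j)\Big]\le C\Big(\frac{1+\|y\|}{r}\Big)^{\alpha}.
$$

*Proof.* For $d=1,2,3$, the number $b(\alpha)$ equals $35/8$, $25/8$, $15/8$, while $2(4-d)$ equals $6$, $4$, $2$. We may therefore choose $A$ with $b(\alpha)<\rho^2A<2(4-d)$. For large $\|x\|$, we have $Qu(x)\ge u(x)\ge A\|x\|^{-2}$ by (3), (4) and Proposition 3. Hence

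$$
q(x)\le g'(1-A\|x\|^{-2})=1-(\rho^2A+o(1))\|x\|^{-2}.
$$

Together with the untruncated form of (2), this shows that $q(x)\,E\|x-Y\|^\alpha\le\|x\|^\alpha$ for all but finitely many $x$. At each remaining site we have $q(x)<1$, because $Qu(x)>0$. So, if the constant $B>0$ is large enough, the function $\psi(x)=B+\|x\|^\alpha$ satisfies

$$
q(x)\,E[\psi(x-Y)]\le\psi(x)\qquad\text{for every }x\in\mathbb Z^d .
$$

Consequently $\psi(X_k)\prod_{j=1}^{k-1}q(X_j)$, $k\ge1$, is a nonnegative supermartingale. The time $\tau$ is almost surely finite and $\psi(X_\tau)\ge r^\alpha$. By optional stopping, the expectation in the lemma is at most $r^{-\alpha}E[\psi(y-Y)]\le Cr^{-\alpha}(1+\|y\|)^\alpha$. ∎

## 4. Asymptotics for the range

We first bound the number of vertices of $\mathcal T_n$ that have an unvisited site at a given offset. For $r>0$, $y\in\mathbb Z^d$ and $\eta\in(0,1)$, define

$$
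D_n(y,r)=\#\big\{v\in\mathcal T_n:\ Z^n(v)-y\notin\mathcal R_n,\ \ \|Z^n(v)-y\|\ge2r\big\},
$$

$$
G_n(\eta,r)=\big\{\|Z^n_i\|\le r\text{ for all }i\le\eta n\big\}.
$$

**Proposition 5.** *If $\|y\|<r$, then*

$$
E\big[D_n(y,r)\,\mathbf 1_{G_n(\eta,r)}\big]\le C_\eta\,n\Big(\frac{1+\|y\|}{r}\Big)^\alpha .
$$

*Proof.* Given a finite tree $\mathbf t$, give its root an extra parent, and let $z$ be the random walk indexed by the enlarged tree. For $v\in\mathbf t$ of generation $k$, let $v_0=v,v_1,\dots,v_{k+1}$ be its successive ancestors, the last being the extra vertex. Put $x_j=z(v_j)-z(v)+y$, which is the position of $v_j$ relative to the site $z(v)-y$. Call $v$ *exposed* if

- (a) $\|x_j\|<r$ for $0\le j\le k$, and $\|x_{k+1}\|\ge r$;
- (b) no vertex of $\mathbf t$ is located at $z(v)-y$.

Both conditions depend only on the jumps. Let $f(\mathbf t)$ be the expected number of exposed vertices.

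Suppose that $G_n(\eta,r)$ holds and that $v$ is counted by $D_n(y,r)$. Put $a=Z^n(v)-y$. The vertex $v$ is at distance less than $r$ from $a$, whereas the root is at distance at least $2r$. Follow the line from $v$ towards the root, and stop at the first vertex $w$ whose parent is at distance at least $r$ from $a$. Then $v$ is exposed in $[\mathcal T_n]_w$, with the parent of $w$ as the extra vertex.

Moreover $\|Z^n(w)-a\|<r$, so $\|Z^n(w)\|>r$, and the lexicographical index of $w$ exceeds $\eta n$. The descendants of $w$ come after $w$, so $\#[\mathcal T_n]_w\le(1-\eta)n$. Thus $D_n(y,r)\mathbf 1_{G_n(\eta,r)}$ is at most the sum, over nonroot vertices $w$ satisfying this size bound, of the number of exposed vertices of $[\mathcal T_n]_w$. Conditioning on $\mathcal T_n$ and applying Lemma 1, we get

$$
E\big[D_n(y,r)\,\mathbf 1_{G_n(\eta,r)}\big]\le C_\eta\,n\,\Pi_\mu(f). \tag{7}
$$

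To bound $\Pi_\mu(f)$, sum over the possible vertices $v$ of generation $k$, and condition on the jumps along the ancestral line. The sequence $(x_0,\dots,x_{k+1})$ has the law of $(X_0,\dots,X_{k+1})$ in Lemma 4, and (a) says that $\tau=k+1$.

For $1\le j\le k$, the vertex $v_j$ has $l$ children with probability $\mu(l)$, and there are then $l$ possible ranks for $v_{j-1}$ among them. The other $l-1$ children start independent tree-indexed walks, each of which avoids $z(v)-y$ with probability $1-Qu(x_j)$. Condition (b) requires all of them to do so. By (6), summing over $l$ and over the rank produces the factor $q(x_j)$. Therefore

$$
\Pi_\mu(f)\le\sum_{k\ge0}E\Big[\mathbf 1_{\{\tau=k+1\}}\prod_{j=1}^kq(X_j)\Big]=E\Big[\prod_{j=1}^{\tau-1}q(X_j)\Big].
$$

Lemma 4 and (7) finish the proof. ∎

**Theorem 6.** *As $n\to\infty$, the variables $n^{-d/4}R_n$ converge in distribution to $(2/\rho)^{d/2}\sigma^d\lambda_d(\mathcal S)$.*

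*Proof.* The set $\mathcal R_n$, the variables $D_n$ and the events $G_n$ are all determined by $\xi_n$. By Theorem 2, Skorokhod's representation and the continuity of $\xi$, we can work on a space where $\xi_n\to\xi$ uniformly, almost surely.

Call $n^{-1/4}(a+[0,1)^d)$ the *cell* of the site $a$. Let $\mathcal U_n$ be the union of the cells of the visited sites, and let $\mathcal K=\xi([0,1])$. Then

$$
\lambda_d(\mathcal U_n)=n^{-d/4}R_n,\qquad\lambda_d(\mathcal K)=(2/\rho)^{d/2}\sigma^d\lambda_d(\mathcal S).
$$

Let $\Delta_n$ be the sum of $\sup_t\|\xi_n(t)-\xi(t)\|$ and the diameter of a cell, so that $\Delta_n\to0$ almost surely. Every point of $\mathcal U_n$ is within $\Delta_n$ of the compact set $\mathcal K$. Hence $\lambda_d(\mathcal U_n\setminus\mathcal K)\to0$ almost surely, which is the upper bound as obtained in [9]. It remains to prove that

$$
\lambda_d(\mathcal K\setminus\mathcal U_n)\to0\quad\text{in probability}. \tag{8}
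$$

Fix $\delta\in(0,1)$ and put $r_n=\delta n^{1/4}$. Call a site $a$ a *hole* if $a\notin\mathcal R_n$, $\|a\|\ge2r_n$, and the cell of $a$ meets $\mathcal K$. Let $H_n$ be the number of holes. For large $n$, a point of $\mathcal K\setminus\mathcal U_n$ either lies in the cell of a hole or has norm at most $3\delta$. Thus

$$
\lambda_d(\mathcal K\setminus\mathcal U_n)\le n^{-d/4}H_n+C\delta^d. \tag{9}
$$

Take $\varepsilon\in(0,\delta)$ and $\eta\in(0,1)$, and set

$$
N_n=\sum_{y\in\mathbb Z^d,\ \|y\|\le\varepsilon n^{1/4}}D_n(y,r_n).
$$

This counts the pairs $(v,a)$ such that $a\notin\mathcal R_n$, $\|a\|\ge2r_n$ and $\|Z^n(v)-a\|\le\varepsilon n^{1/4}$. As soon as $\varepsilon n^{1/4}\ge1$, Proposition 5 gives

$$
E\big[N_n\mathbf 1_{G_n(\eta,r_n)}\big]\le C_\eta\,n\,(\varepsilon n^{1/4})^d(\varepsilon/\delta)^\alpha=C_\eta\,\delta^{-\alpha}\varepsilon^{9/2}\,n^{1+d/4}. \tag{10}
$$

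Next we bound $N_n$ from below. Let $\Omega_\varepsilon$ be the event that $\|\xi(s)-\xi(t)\|\le\varepsilon/2$ whenever $|s-t|\le\varepsilon^{17/4}$. Since $4/17<1/4$, Hölder continuity gives $P(\Omega_\varepsilon)\to1$ as $\varepsilon\to0$.

Suppose that $\Omega_\varepsilon$ holds and that $\Delta_n\le\varepsilon/2$. If $a$ is a hole, its cell contains some point $\xi(t)$. Then $\|\xi_n(s)-n^{-1/4}a\|\le\varepsilon$ for all $s\in[0,1)$ with $|s-t|\le\varepsilon^{17/4}$. These times have measure at least $\varepsilon^{17/4}$, and each vertex accounts for a time interval of length $1/n$. So at least $\varepsilon^{17/4}n$ vertices lie within $\varepsilon n^{1/4}$ of $a$. Summing over the holes,

$$
N_n\ge\varepsilon^{17/4}\,n\,H_n\qquad\text{on }\Omega_\varepsilon\cap\{\Delta_n\le\varepsilon/2\}. \tag{11}
$$

Finally, $G_n(\eta,r_n)$ is the event $\{\sup_{t\le\eta}\|\xi_n(t)\|\le\delta\}$. By (10), (11) and Markov's inequality,

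$$
\limsup_{n\to\infty}P\big(n^{-d/4}H_n>\delta\big)\le P\Big(\sup_{t\le\eta}\|\xi(t)\|\ge\delta\Big)+P(\Omega_\varepsilon^c)+C_\eta\,\delta^{-\alpha-1}\varepsilon^{1/4}.
$$

The left-hand side depends on neither $\varepsilon$ nor $\eta$. Let $\varepsilon\to0$ and then $\eta\to0$. Since $\xi$ is continuous and $\xi(0)=0$, the left-hand side must be zero. As $\delta$ was arbitrary, (9) yields (8). ∎

## 5. Complements

### 5.1. The offspring distribution

The exponential moment of $\mu$ enters only through Theorem 2. Everything else uses just its finite variance. Marzouk [11, Theorem 1] proved the convergence of discrete snakes without exponential moments, stating it for aperiodic $\mu$. The proof above therefore also covers aperiodic critical offspring laws with finite positive variance.

### 5.2. The exponent

The value $\alpha=9/2-d$ was chosen for convenience. Lemma 4 needs $b(\alpha)<2(4-d)$, and the counting in Theorem 6 needs $d+\alpha>4$. These conditions are compatible because $b(4-d)=4-d<2(4-d)$ when $d\le3$. The positive root of $b(\alpha)=2(4-d)$ equals $4$, $2\sqrt2$ and $(\sqrt{17}-1)/2$ for $d=1,2,3$. These are the avoidance exponents of [1].

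### 5.3. Branching random walk

Theorem 7 of [9] states that $\|x\|^2u(x)\to2(4-d)/\rho^2$, and Theorem 8 there deduces from it a limit law for the range of branching random walk with many initial particles. Local times enter those two proofs only in the lower bound on $u$, which Proposition 3 supplies directly. The convergence of local times itself [9, Theorem 4] is a separate result, which we neither use nor reprove.
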